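\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Arg{\operatorname{Arg}}
\def\Lloc{L^1_{\mathrm{loc}}}
\def\pf{\noindent{\em Proof. }}
\def\epf{\hfill$\Box$\vspace{.1in}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\title{The number of non-real zeros of successive derivatives
of real entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $N(g)$ denote the number of non-real zeros of an entire function
$g$, counted with multiplicity. We study $N(f^{(n)})$ as $n\to\infty$,
where $f$ is entire, real on the real axis, and $N(f)<\infty$.

For $p\geq0$ let $V_{2p}$ consist of the functions
$\exp(-az^{2p+2})g(z)$, with $a\geq0$ and $g$ real entire, of genus at
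most $2p+1$, with $N(g)=0$. Put $U_0=V_0$ and
$U_{2p}=V_{2p}\setminus V_{2p-2}$, and let $U_{2p}^*$ be the set of
products of a function in $U_{2p}$ and a non-zero real polynomial. If
$f$ has finite order, it lies in exactly one class $U^*_{2p}$. We write
$L=f'/f$, and call $f$ {\em regular} if $L(i\lambda r)/L(ir)$ has a
limit as $r\to\infty$ for every $\lambda>0$. For regular functions our
result takes the following form.

\begin{thm}\label{reg}
If $f\in U_{2p}^*$, $p\geq1$, is regular and of order $\rho$, then
$$\lim_{n\to\infty}\frac{N(f^{(n)})}{n}=2p\left(1-\frac1\rho\right).$$
\end{thm}

The proof also locates these zeros. After rescaling they fill out $2p$
segments issuing from the origin, and each segment receives
$(1-1/\rho+o(1))n$ of them. Functions of completely regular growth in
the sense of Levin and Pfluger \cite[Chs.~II, III]{Le} are regular. This
covers all functions $Pe^T$ in $U^*_{2p}$ with polynomials $P,T$, and
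it gives

\begin{cor}\label{dens}
Let $f$ be a real entire function of non-integer order $\rho>2$ with
$N(f)<\infty$. Suppose that $f$ has $(c_\pm+o(1))r^\rho$ zeros between
$0$ and $\pm r$, where $c_++c_->0$. Then
$N(f^{(n)})\sim2\lfloor\rho/2\rfloor(1-1/\rho)\,n$.
\end{cor}

Theorem \ref{reg} is a special case of Theorem \ref{main} below, which
assumes no regularity. Another consequence of that theorem is that the
classical upper bound $N(f^{(n)})\leq N(f)+2pn$ is nearly attained by
{\em every} function of large genus.

\begin{cor}\label{large}
For every $\varepsilon>0$ there exists $p_0$ such that
$$\liminf_{n\to\infty}N(f^{(n)})/n\geq(2-\varepsilon)p$$
for all $f\in U_{2p}^*$ with $p\geq p_0$.
\end{cor}

The subject goes back to Wiman, who conjectured that $N(f'')\geq2p$ for
$f\in U_{2p}$, and that a real entire function with $N(ff'')=0$ belongs
to the Laguerre--P\'olya class $U_0$. After work of Levin and Ostrovskii
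\cite{LO} and of Hellerstein and Williamson \cite{HW}, this was proved
by Sheil-Small \cite{SS} for finite order and by Bergweiler, Eremenko
and Langley \cite{BEL} for infinite order. Edwards and Hellerstein
\cite{EH} and Langley \cite{La} treated higher derivatives. Together
these papers give
\vspace{.1in}

\noindent{\bf Theorem A} {\em Let $f$ be real entire with
$N(f)<\infty$, and let $n\geq2$. Then $N(f^{(n)})\geq2p$ if
$f\in U_{2p}^*$, and $N(f^{(n)})=\infty$ if $f$ has infinite order.}
\vspace{.1in}

P\'olya \cite{P2} asked how the zeros of $f^{(n)}$ behave as
$n\to\infty$. He conjectured that $N(f^{(n)})$ eventually vanishes if
the order is less than $2$, and tends to infinity if the order is
greater than $2$. The first statement was proved by Craven, Csordas and
Smith \cite{CCS}, and holds for all $f\in U_0^*$ \cite{KK}. The second
follows from Theorem A and
\vspace{.1in}

\noindent{\bf Theorem B} (Bergweiler and Eremenko \cite{BE}) {\em For
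$p\geq1$ there exists $\alpha_p>0$ such that
$\liminf_{n\to\infty}N(f^{(n)})/n\geq\alpha_p$ for all
$f\in U_{2p}^*$.}
\vspace{.1in}

So the classes $U_{2p}^*$ with $p\geq1$ are the only ones in which the
asymptotics of $N(f^{(n)})$ remain to be found. Theorem B gives the
order of magnitude, and the dependence of its constant on $p$ is left
as a question in \cite{BE}. The position of the zeros has been
described for special functions: by P\'olya \cite{P1} for $Pe^T$, by
McLeod \cite{Mc} when the factor $P$ is entire of restricted growth, and
by H\"agg and Shapiro \cite{HS} for related functions with finite
singularities. For polynomials of high degree see \cite{HHJK,Ja,OR}.

We use the rescaling introduced in \cite{BE}. Let $H$ be the upper
half-plane. A {\em Pick function} is a holomorphic function
$\psi\not\equiv0$ in $H$ with $\Im\psi\geq0$. Given $f\in U_{2p}^*$,
$p\geq1$, choose $r_n\to\infty$ with $r_n|L(ir_n)|=n$. The
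Levin--Ostrovskii factorization of $L$ shows that every sequence of
integers $n\to\infty$ has a subsequence along which
\begin{equation}\label{q}
\frac{r_nL(r_nz)}{n}\to q(z)=-z^{2p}\psi(z),\qquad z\in H,
\end{equation}
where $\psi$ is a Pick function with $|\psi(i)|=1$. The function
\begin{equation}\label{u}
u(z)=u(\bar z)=\Re\int_i^zq(\zeta)\,d\zeta,\qquad z\in H,
\end{equation}
extends subharmonically to the plane (Lemma \ref{limit}). For $t>0$ and
$z\in H$ put
\begin{equation}\label{v}
v_t(z)=v_t(\bar z)=\inf_\gamma\,\max_{w\in\gamma}
\bigl(u(w)-t\log|w-z|\bigr),
\end{equation}
where $\gamma$ runs through the Jordan curves surrounding $z$. This is
the best bound that Cauchy's formula can give; compare
\cite[Ch.~5]{dB}. We also need
$$F_t(w)=w-\frac{t}{q(w)},\qquad w\in H,$$
a rescaled relative of Sheil-Small's function $z-f/f'$. It occurs in
\cite{BE}, and for polynomials in \cite{HHJK}.

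\begin{thm}\label{main}
Let $f\in U_{2p}^*$, $p\geq1$. Let $n\to\infty$ through a sequence along
which $(\ref{q})$ holds, and let $k=k_n$ be integers with
$k/n\to t>0$.

{\rm(a)} The function $v_t$ extends subharmonically to the plane, and
$$\frac1n\log\left|\frac{r_n^kf^{(k)}(r_nz)}{k!\,f(ir_n)}\right|\to
v_t(z)$$
in $\Lloc(\C)$. The convergence is locally uniform in $H$ outside a
relatively closed set consisting of analytic arcs and isolated points.
For each $z\in H$ we have $v_t(z)=u(w)-t\log|w-z|$ for some solution
$w\in H$ of $F_t(w)=z$.

{\rm(b)} Let $\nu_t=\Delta v_t/2\pi$ and $\kappa(t)=2\nu_t(H)$. Then
$\kappa$ has one-sided limits everywhere, is continuous outside a
countable set, and
$$\kappa(t)\leq\liminf\frac{N(f^{(k)})}{n}\leq
\limsup\frac{N(f^{(k)})}{n}\leq\kappa(t-).$$
\end{thm}

Thus $N(f^{(k)})/n\to\kappa(t)$ at each point of continuity of
$\kappa$. At such points the restrictions of $\nu_t$ to $\R$ and to
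$\C\setminus\R$ are the limit distributions of the real and the
non-real zeros. For regular $f$ the function $\kappa$ is linear. We do
not know whether it can have a jump for other $f$.

In \cite{BE} the limit in (a) was found for large $z$ in a sector away
from the real axis. A reflection argument allows us to apply the saddle
point method in the whole half-plane. Part (a) yields only the lower
bound in (b), because a limit measure does not distinguish real zeros
from non-real zeros close to the axis, and does not see zeros which
escape to infinity. These two possibilities are dealt with in
\S\ref{realpf} and \S\ref{escpf}. Theorem \ref{reg} and Corollary
\ref{large} are deduced in \S\ref{last}.

\section{Preliminaries}

Throughout, $f=Ph$ with a real polynomial $P$ and $h\in U_{2p}$,
$p\geq1$. We write $D(r)=\{z:|z|<r\}$, and $Z(g,X)$ for the number of
zeros of $g$ in $X$.

We use the following facts from \cite[Thm 4.1.9]{Ho}. A sequence of
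subharmonic functions in a domain which is locally bounded above either
tends to $-\infty$ locally uniformly, or has a subsequence converging in
$\Lloc$ to a subharmonic function. If $u_n\to u$ in $\Lloc$, then the
Riesz measures converge vaguely, and
\begin{equation}\label{hart}
\limsup_{n\to\infty}\max_K(u_n-\chi)\leq\max_K(u-\chi)
\end{equation}
for compact $K$ and continuous $\chi$.

The saddle point method is needed only in its simplest form. Let
$\phi_n\to\phi$ be holomorphic functions converging uniformly near
$w_0$, with $\phi'(w_0)=0\neq\phi''(w_0)$. Let $\sigma$ be a short arc
of steepest descent of $\Re\phi$ through $w_0$. Moving $\sigma$ to the
nearby critical point of $\phi_n$ and applying Laplace's method gives
\begin{equation}\label{saddle}
\frac1n\log\left|\int_\sigma e^{n\phi_n(w)}\,dw\right|\to\Re\phi(w_0).
\end{equation}

Pick functions satisfy Carath\'eodory's inequality
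\begin{equation}\label{car}
\frac{\Im z}{(1+|z|)^2}\leq\left|\frac{\psi(z)}{\psi(i)}\right|\leq
\frac{(1+|z|)^2}{\Im z},\qquad z\in H.
\end{equation}
By the version of the Levin--Ostrovskii factorization in
\cite[Lemma 4]{BE},
\begin{equation}\label{lo}
h'/h=P_0\psi_0,
\end{equation}
where $\psi_0$ is a Pick function and $P_0$ is a real polynomial of
degree $2p$ with negative leading coefficient. Finally, if $g$ is entire
of order $\rho$ and $N(g)<\infty$, the Poisson--Jensen formula gives
\begin{equation}\label{logder}
|g'(ir)/g(ir)|\leq r^{\rho-1+o(1)},\qquad r\to\infty.
\end{equation}

\begin{lem}\label{limit}
Let $s_n\to\infty$ and $m_n=s_n|L(is_n)|$. Then $m_n\to\infty$, and
$m_n/n\to\infty$ if $s_n/r_n\to\infty$. Along a subsequence,
$s_nL(s_nz)/m_n$ converges locally uniformly in $H$ to a function $q$ of
the form in $(\ref{q})$, and $m_n^{-1}\log|f(s_nz)/f(is_n)|$ converges
in $\Lloc(\C)$ to the corresponding function $u$. The limits are the
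same with $h$ in place of $f$.
\end{lem}

\pf By (\ref{car}) and (\ref{lo}), the term $P'/P$ is negligible, and
$s|L(is)|\geq c(s/r)^{2p}r|L(ir)|$ for $s\geq r$ and $r$ large. The
functions $\psi_0(s_nz)/|\psi_0(is_n)|$ form a normal family, which
gives $q$. On bounded sets $s_n(h'/h)(s_nz)/m_n=O(1/|\Im z|)$, so
$m_n^{-1}\log|h(s_nz)/h(is_n)|=O(1+|\log|\Im z||)$. Now use dominated
convergence.\epf

\begin{lem}\label{fact}
We have $N(f^{(j+1)})\leq N(f^{(j)})+2p+2$ for all $j$. If $s_n>0$ and
$j_n=O(n)$, then after subtraction of suitable constants the functions
$$\frac1n\log\left|\frac{f^{(j_n)}(s_nz)}{f(s_nz)}\right|
\quad\mbox{and}\quad\log\left|\frac{h'(s_nz)}{h(s_nz)}\right|$$
form relatively compact subsets of $\Lloc(\C)$.
\end{lem}

\pf Suppose that $g=f^{(j)}$ has finitely many non-real zeros, and let
$\Pi_j$ be the monic polynomial with these zeros. The construction of
\cite{LO} (see also \cite{BEL}) gives a real meromorphic Pick function
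$\Psi_j$ with simple poles exactly at the real zeros of $g$, whose zeros
are zeros of $g'$ provided by Rolle's theorem. Then
$A_j=\Pi_jg'/(g\Psi_j)$ is entire. It is a polynomial by (\ref{car}) and
the lemma on the logarithmic derivative. Since $g$ has order at most
$2p+2$, (\ref{car}) and (\ref{logder}) give
$\deg A_j\leq\deg\Pi_j+2p+2$. The non-real zeros of $A_j$ are those of
$g'$, so $A_j=\Pi_{j+1}C_j$ with a polynomial $C_j$. This proves the
first assertion, and
$$\frac{f^{(j)}}{f}=\frac{\Pi_jC_0\cdots C_{j-1}}{\Pi_0}\,
\Psi_0\cdots\Psi_{j-1},$$
where the numerator has degree at most $N(f)+(2p+2)j$.

For polynomials $B_n$ of degree $O(n)$ with $\max_{|z|=1}|B_n|=1$, the
functions $n^{-1}\log|B_n|$ are relatively compact. The functions
$n^{-1}\sum_{j<j_n}\log|\Psi_j(s_nz)/\Psi_j(is_n)|$ are harmonic off
$\R$, and by (\ref{car}) their moduli have a common majorant which is
locally integrable in $\C$. So they are relatively compact too. The same
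argument applies to (\ref{lo}).\epf

The next lemma is a form of the Budan--Fourier theorem. Let $S_k(x)$ be
the number of sign changes in the sequence
$f(x),f'(x),\ldots,f^{(k)}(x)$.

\begin{lem}\label{budan}
Suppose that $D(r)$ contains the non-real zeros of $f$, and that
$f,\ldots,f^{(k)}$ have no zeros on $|z|=r$. Then the number of non-real
zeros of $f^{(k)}$ outside $D(r)$ is at most
$$2pk+S_k(r)-S_k(-r)-Z(f^{(k)},D(r))+Z(f,D(r)).$$
\end{lem}

\pf By truncating the canonical product, we approximate $f$ locally
uniformly by functions $Be^T$, where $B$ is a real polynomial with the
same non-real zeros as $f$, and $T$ is a real polynomial of degree
$2p+2$ with negative leading coefficient. By Hurwitz's theorem we may
assume that $f=Be^T$. Then $f^{(k)}$ has $\deg B+(2p+1)k$ zeros,
$S_k(+\infty)=k$ and $S_k(-\infty)=0$.

If $g$ is real analytic on $[a,b]$ and $gg'\neq0$ at $a$ and $b$, then
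$g'$ has at least $Z(g,[a,b])-1$ zeros in $[a,b]$. This bound increases
by one if $g'(a)/g(a)>0$, and by one if $g'(b)/g(b)<0$. Summing over
$g=f,\ldots,f^{(k-1)}$ gives
$$Z(f^{(k)},[a,b])\geq Z(f,[a,b])-S_k(a)+S_k(b).$$
Hence $f^{(k)}$ has at least $\deg B-Z(f,D(r))+k-S_k(r)+S_k(-r)$ real
zeros outside $D(r)$. Subtracting these, and the zeros in $D(r)$, from
the total proves the lemma.\epf

\section{Proof of Theorem \ref{main}}

Put $f_n(z)=f(r_nz)/|f(ir_n)|$, so that $n^{-1}\log|f_n|\to u$. The
Riesz measure $\mu$ of $u$ is supported on $\R$. For $z\in H$ and $t>0$
let
$$\Phi(w)=u(w)-t\log|w-z|,\qquad\Phi(z)=+\infty.$$
The critical points of $\Phi$ in $H$ are the solutions of $F_t(w)=z$.
Let $E_\lambda$ be the component of the closed set $\{\Phi\geq\lambda\}$
which contains $z$. By Zoretti's theorem \cite{Wh}, a bounded component
of a closed plane set can be surrounded by a Jordan curve which misses
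the set and lies arbitrarily close to the component. Thus
\begin{equation}\label{dual}
E_\lambda\mbox{ is bounded if and only if }\lambda>v_t(z).
\end{equation}

\begin{lem}\label{curve}
Let $(z,t)$ range over a compact subset of $H\times(0,\infty)$. There
exist $R,d,\eta>0$ with the following properties.

{\rm(i)} All solutions $w\in H$ of $F_t(w)=z$ satisfy $|w|<R$ and
$\Im w>d$.

{\rm(ii)} If $\lambda>v_t(z)$, then $E_\lambda\subset D(R)$.

{\rm(iii)} If $\lambda>v_t(z)$, then the square
$\Sigma=\{|\Re w|,|\Im w|\leq R+1\}$ contains a Jordan curve surrounding
$z$ on which $\Phi<\lambda$, and on which $\Phi<\lambda-\eta$ wherever
$\Im w\leq d$.
\end{lem}

\pf Write $w=x+iy$. Since $u$ is symmetric,
\begin{equation}\label{refl}
\Phi(\bar w)<\Phi(w),\qquad w\in H.
\end{equation}
In any disc centred at $0$, the function $u$ is the potential of a
finite measure on $\R$ plus a harmonic function which is even in $y$. So
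$u(x+iy)\to u(x)$ as $y\to0$, and on bounded sets
$u_y=-\Im q\geq-Cy$ for $y>0$. Now
\begin{equation}\label{phiy}
\Phi_y=-\Im q(w)+t\,\frac{\Im z-y}{|w-z|^2}.
\end{equation}
Hence for every bounded set there are $c>0$ and $0<d<\frac12\Im z$ such
that on this set
\begin{equation}\label{up}
\Phi_y\geq c\quad\mbox{for }0<y\leq2d.
\end{equation}

Next we show that for some $R\geq2|z|$,
\begin{equation}\label{far}
\Phi_y(w)>0\quad\mbox{if }w\in H,\ |w|\geq R\mbox{ and }|wq(w)|\leq5t.
\end{equation}
We have $-\Im q=|q|\sin(2p\arg w+\arg\psi)$ with $0\leq\arg\psi\leq\pi$,
and so $\Im q\leq\pi p|q|y/|w|$. If $|w|\geq2|z|$, $|wq(w)|\leq5t$ and
$\Phi_y(w)\leq0$, then (\ref{phiy}) gives $\Im z-y\leq12\pi py$. Thus
$y$ is bounded below. But $|wq(w)|\geq|w|^{2p+1}y/(1+|w|)^2$ by
(\ref{car}), so $|w|$ is bounded. This proves (\ref{far}), and (i)
follows from (\ref{up}) and (\ref{far}).

To prove (ii), let $w_0$ be a point of $E_\lambda$ of maximal modulus
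$r$, and suppose that $r\geq R$. By (\ref{refl}), the map
$x+iy\mapsto x+i|y|$ sends $E_\lambda$ into itself, so we may take
$\Im w_0\geq0$. If $w_0$ were real, then by (\ref{up}) a vertical
segment starting at $w_0$ would lie in $E_\lambda$. So $w_0\in H$.
Maximality now gives $\Phi(w_0)=\lambda$ and $\nabla\Phi(w_0)=-sw_0/r$
with $s\geq0$.

Let $G$ be the Green function of $D(r)$ with pole at $z$. We apply the
maximum principle inside Jordan curves in $D(r+\varepsilon)$ which
surround $E_\lambda$ and on which $\Phi<\lambda$, and let
$\varepsilon\to0$. This gives $\Phi-\lambda\leq tG$ on $E_\lambda$. If
$s>0$, a radial segment ending at $w_0$ lies in $E_\lambda$. Hence in
all cases
$$rs\leq t\,\frac{r^2-|z|^2}{|w_0-z|^2}\leq3t.$$
So $|w_0q(w_0)|\leq5t$ and $\Phi_y(w_0)\leq0$, contrary to (\ref{far}).

For (iii), take $d$ so that (\ref{up}) holds in $\Sigma$, and put
$\varphi(x+iy)=x+i\max\{|y|,2d\}$. Let $\tilde\Phi=\Phi+\eta$ for
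$y\leq d$ and $\tilde\Phi=\Phi$ elsewhere. This function is upper
semicontinuous, and by (\ref{refl}) and (\ref{up}) we have
$\tilde\Phi\leq\Phi\circ\varphi$ in $\Sigma$ if $\eta$ is small. So
$\varphi$ maps the component of $\{w\in\Sigma:\tilde\Phi\geq\lambda\}$
containing $z$ into $E_\lambda$. By (ii) this component does not meet
$\partial\Sigma$, and Zoretti's theorem gives the required curve.\epf

For $\lambda$ sufficiently negative, $E_\lambda$ contains any given
vertical segment in $H$ starting at $z$. So (ii) shows that $v_t(z)$ is
finite. The curves in (iii) with $\lambda\leq v_t(z)+1$ stay a fixed
distance away from $z$, and can be used for nearby $z$ and $t$. Hence
{\em $v_t(z)$ is locally Lipschitz in $H\times(0,\infty)$}.

By (i), $F_t:F_t^{-1}(H)\to H$ is proper. Outside a discrete set of
$z$, the solutions of $F_t(w)=z$ are therefore simple, and are given
locally by finitely many holomorphic functions $w_j(z)$. The
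corresponding critical values $h_j(z)=u(w_j)-t\log|w_j-z|$ of $\Phi$ are
harmonic, and
\begin{equation}\label{grad}
(\partial_x-i\partial_y)h_j=\frac{t}{w_j-z}=q(w_j).
\end{equation}
In particular different $h_j$ have different gradients. Let $\Gamma_t$
be the set of $z\in H$ for which some solution is multiple, or two
solutions give the same critical value. It is closed in $H$ and consists
of analytic arcs and isolated points.

\begin{lem}\label{pass}
For each $z\in H$ there is a solution $w_0\in H$ of $F_t(w)=z$ with
$\Phi(w_0)=v_t(z)$. If $z\notin\Gamma_t$, there is a cycle
$m\sigma+\gamma'$ with winding number $1$ about $z$, where $\sigma$ is a
short arc of steepest descent through $w_0$, $m$ is a non-zero integer,
and $\Phi<v_t(z)$ on the rectifiable chain $\gamma'$.
\end{lem}

\pf Put $\lambda=v_t(z)$ and
$K=\{w\in\Sigma:\Im w\geq d,\ |\Phi(w)-\lambda|\leq\eta\}$. Let $\Theta$
be the time-one map of the flow of $-\chi\nabla\Phi$, where $\chi\geq0$
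is smooth, has compact support in $H\setminus\{z\}$, and equals $1$ on
$K$. Then $\Phi\circ\Theta\leq\Phi$, with strict inequality at the
non-critical points of $K$. Let $B$ be a union of small open
neighbourhoods of the critical points in $H$ at level $\lambda$. By
compactness there is $\varepsilon\in(0,\eta)$ such that
$\Phi(\Theta(w))<\lambda$ whenever $w\in K$,
$\Phi(w)\leq\lambda+\varepsilon$ and $\Theta(w)\notin B$.

Apply $\Theta$ to the curve given by Lemma \ref{curve}(iii) for
$\lambda+\varepsilon$. We obtain a Jordan curve $\gamma$ surrounding $z$
with $\Phi<\lambda$ on $\gamma\setminus B$. Hence $B$ is not empty.

If $z\notin\Gamma_t$, there is just one critical point $w_0\in H$ at
level $\lambda$, and it is non-degenerate. We take for $B$ a disc in a
local coordinate $\zeta$ in which $\Phi=\lambda+\Re\zeta^2$. The set
$\{\Phi<\lambda\}$ meets $\overline B$ in two sectors, which are joined
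by $\sigma$. Finitely many arcs of $\gamma\cap B$ meet
$\{\Phi\geq\lambda\}$. Each of them can be replaced by a path in
$\overline B$ with the same ends, made up of paths in the two sectors
and at most one copy of $\pm\sigma$. This gives the cycle. If $m$ were
$0$, then $\gamma'$ would be a cycle in $\{\Phi<\lambda\}$ separating
$z$ from $\infty$, contrary to (\ref{dual}).\epf

Let $z_n\to z\in H\setminus\Gamma_t$, and evaluate $f_n^{(k)}(z_n)/k!$ by
Cauchy's formula on the cycle of Lemma \ref{pass}. By (\ref{saddle}),
the contribution of $m\sigma$ has modulus $\exp(n(v_t(z)+o(1)))$. By
(\ref{hart}), that of $\gamma'$ is exponentially smaller. So
$n^{-1}\log|f_n^{(k)}/k!|\to v_t$ locally uniformly in
$H\setminus\Gamma_t$. These subharmonic functions are symmetric, and by
Cauchy's inequality they are locally bounded above in $\C$. Hence they
converge in $\Lloc(\C)$, and part (a) is proved. The same compactness
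argument shows that $\nu_t$ depends continuously on $t$ in the vague
topology.

For part (b) we first examine $\nu_t$ on the real axis.

\begin{lem}\label{atoms}
Let $A_t$ be the discrete set of $x\in\R$ with $\mu(\{x\})\geq t$. Then
$v_t$ is locally Lipschitz in $\C\setminus A_t$, and
$\nu_t(\{x\})\leq\mu(\{x\})-t$ for $x\in A_t$.
\end{lem}

\pf In $H\setminus\Gamma_t$ the function $v_t$ is locally one of the
$h_j$. So by (\ref{grad}), $|\nabla v_t(z)|=|q(w)|$ and
$\partial_yv_t(z)=-\Im q(w)$, where $F_t(w)=z$.

Suppose that $z\to x\in\R$ along a sequence for which $q(w)\to\infty$.
Then $w\to x$. Let $I$ be a bounded open interval containing $x$, and
put $m=\mu(I)$ and $J=\int_I|w-a|^{-2}d\mu(a)$. Near $x$, the function
$q(w)-\int_I(w-a)^{-1}d\mu(a)$ is holomorphic and real on $\R$. Hence
$$|q(w)|\leq\sqrt{mJ}+O(1),\qquad-\Im q(w)=(J+O(1))\Im w.$$
So $J\to\infty$, and
$$0<\Im z=\Im w+\frac{t\Im q(w)}{|q(w)|^2}\leq
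\left(1-\frac tm+o(1)\right)\Im w.$$
Thus $m\geq t$. Since $J(\Im w)^2\leq m$, we also get
$\Im z\;\partial_yv_t(z)\leq m-t+o(1)$.

As $I$ is arbitrary, $\nabla v_t$ is bounded near each real
$x\notin A_t$, and by symmetry $v_t$ is Lipschitz there. If $x\in A_t$,
integration in $y$ gives $v_t(x+iy)\geq(\mu(\{x\})-t+o(1))\log y$ as
$y\to0+$. This implies the bound for $\nu_t(\{x\})$.\epf

The next two lemmas will be proved in \S\ref{realpf} and
\S\ref{escpf}. The first says that a few more differentiations produce
as many real zeros as the limit measure indicates.

\begin{lem}\label{real}
Let $s,R>0$, and put $l=\lfloor sn\rfloor+\lfloor\delta n\rfloor$. Then
$$\liminf_{\delta\to0+}\,\liminf_{n\to\infty}
\frac{Z(f_n^{(l)},(-R,R))}{n}\geq\nu_s((-R,R)).$$
\end{lem}

\begin{lem}\label{escape}
Let $0<t_1<t_2$ and $\varepsilon>0$. There exists $R$ such that for
large $n$ and $t_1n\leq k\leq t_2n$, the function $f_n^{(k)}$ has at
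most $\varepsilon n$ non-real zeros outside $D(R)$.
\end{lem}

Since $\C\setminus\R$ is open, part (a) gives
$\liminf N(f^{(k)})/n\geq\kappa(t)$. In particular $\kappa$ is finite,
by Lemma \ref{fact}.

Now let $0<s<t$ and $\varepsilon>0$. Take $R$ from Lemma \ref{escape}
with $t_1=s/2$ and $t_2=t$, and increase it so that
$\nu_s(\partial D(R))=0$. Choose $\delta\in(0,t-s)$ so small that
$\nu_{s+\delta}(\overline{D(R)})<\nu_s(D(R))+\varepsilon$, and that the
inner lower limit in Lemma \ref{real} exceeds
$\nu_s((-R,R))-\varepsilon$. For large $n$ it follows that $f_n^{(l)}$
has at most $(\kappa(s)+2\varepsilon)n$ non-real zeros in $D(R)$. Hence
$N(f^{(l)})\leq(\kappa(s)+3\varepsilon)n$. By Lemma \ref{fact}, and
since $\varepsilon$ is arbitrary,
$$\kappa(t)\leq\limsup\frac{N(f^{(k)})}{n}\leq\kappa(s)+(2p+2)(t-s).$$
Thus $\kappa(t)-(2p+2)t$ is non-increasing. Letting $s\to t$ completes
the proof of Theorem \ref{main}.\hfill$\Box$

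\section{Proof of Lemma \ref{real}}\label{realpf}

We begin with a local statement. In its proof, the variation of an
argument is estimated by Backlund's device of counting the zeros of the
real part \cite[\S9.4]{Ti}.

\begin{lem}\label{local}
Let $m\to\infty$ through a sequence of positive numbers, and let $g=g_m$
be real entire functions such that
$$m^{-1}\log|g(z)|\to a\Re z+\omega|\Im z|$$
in $\Lloc(\C)$, where $a\in\R$ and $\omega>0$. If $k/m\to1$, then
$Z(g^{(k)},[-1,1])\geq(2\omega/\pi-o(1))m$.
\end{lem}

\pf Put $b=|a+i\omega|$ and
$$E(z)=\frac{b^k}{2\pi}\int_0^\pi
g(z+e^{i\theta}/b)\,e^{-ik\theta}\,d\theta,\qquad
E^*(z)=\overline{E(\bar z)}.$$
Cauchy's formula gives $g^{(k)}/k!=E+E^*$. The limit function in the
hypothesis is the larger of $\Re((a\mp i\omega)z)$. For $z=x+iy$, its
maximum on the semicircle of integration is therefore
$$\max\{ax+\omega y+1,\ ax-\omega y+|a|/b\}.$$
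Since $|a|<b$, the first term is the larger one in a strip $|y|<c$. Put
$$Y(z)=E(z)\exp\bigl(-m((a-i\omega)z+1+\log b)\bigr).$$
By (\ref{hart}), $m^{-1}\log|Y|\leq o(1)$ locally uniformly in this
strip.

We claim that $m^{-1}\log|Y|\to0$ in $\Lloc$ of the strip. If not, a
subsequence tends to $-\infty$ or to a subharmonic function which, by
the maximum principle, is negative at $0$. Then there are
$\varepsilon,r\in(0,1)$ such that
$|g^{(k)}|/k!\leq\exp(m(1+\log b-\varepsilon))$ in $D(r)$. The Taylor
coefficients $c_j$ of $g$ at $0$ then satisfy
\begin{equation}\label{cj}
|c_j|\leq r^{k-j}\exp(m(1+\log b-\varepsilon)),\qquad j\geq k.
\end{equation}
On the other hand, the maximum modulus of $g$ satisfies
$\log M(\tau/b,g)=(\tau+o(1))m$ for each $\tau>0$. Fix a small $\beta>0$
and split the sum $\sum_j|c_j|((1+\beta)/b)^j$ into the ranges $j<k$,
$k\leq j\leq(1+2\beta)m$ and $j>(1+2\beta)m$. Use Cauchy's inequality
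with $\tau=1$ in the first range, (\ref{cj}) in the second, and Cauchy's
inequality with $\tau=1+2\beta$ in the third. Up to factors $e^{o(m)}$,
the three sums are at most $e^{m\lambda}$, with $\lambda$ equal to
$$1+\log(1+\beta),\qquad1-\varepsilon+O(\beta),\qquad
(1+2\beta)\left(1+\log\frac{1+\beta}{1+2\beta}\right)$$
respectively. All three numbers are less than $1+\beta$. This
contradicts the asymptotics of $M((1+\beta)/b,g)$ and proves the claim.

By the two constants theorem there are now points $x_m\in[-1,1]$ with
$\log|Y(x_m)|=o(m)$. Choose a real $\alpha=\alpha_m$ with
$e^{i\alpha}Y(x_m)>0$, and put $X=e^{i\alpha}Y+e^{-i\alpha}Y^*$. Then
$m^{-1}\log|X|\leq o(1)$ locally uniformly in the strip, and
$m^{-1}\log|X(x_m)|\to0$. By (\ref{hart}) and the maximum principle,
$m^{-1}\log|X|\to0$ in $\Lloc$. So $X$ has $o(m)$ zeros in $[-1,1]$.

These zeros divide $[-1,1]$ into $o(m)$ intervals. In each of them
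$\Re(e^{i\alpha}Y)\neq0$, so $\arg Y$ varies by at most $\pi$. Since
$\arg E(x)=\arg Y(x)-m\omega x$, an interval of length $\ell$ contains
at least $m\omega\ell/\pi-2$ zeros of $2\Re E=g^{(k)}/k!$. Summation
proves the lemma.\epf

We turn to Lemma \ref{real}. By Lemma \ref{atoms}, the restriction of
$\nu_s$ to $\R\setminus A_s$ has a density, which we write as
$\omega(x)/\pi$. Almost every $x\in\R\setminus A_s$ is a Lebesgue point
of $\omega$ and satisfies
$\nu_s(\{z\notin\R:|z-x|<\delta\})=o(\delta)$, by the differentiation
theorem for mutually singular measures. We claim that at such points
\begin{equation}\label{point}
\liminf_{\delta\to0+}\,\liminf_{n\to\infty}
\frac{Z(f_n^{(l)},[x-\delta,x+\delta])}{2\delta n}\geq
\frac{\omega(x)}{\pi}.
\end{equation}

Suppose that this fails along a sequence $\delta\to0$. Then
$\omega(x)>0$. The functions $(v_s(x+\delta z)-v_s(x))/\delta$ are
uniformly Lipschitz on discs exhausting the plane, so a subsequence
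converges. The limit is Lipschitz and symmetric, and its Riesz measure
is $\omega(x)/\pi$ times Lebesgue measure on $\R$. By Liouville's
theorem it equals $a\Re z+\omega(x)|\Im z|$ for some $a$. For each
$\delta$ choose a sufficiently large $n$ for which the quotient in
(\ref{point}) is close to its lower limit. Then Lemma \ref{local}
applies to suitable positive multiples of
$f_n^{(\lfloor sn\rfloor)}(x+\delta z)$, with $m=\delta n$ and
$k=\lfloor\delta n\rfloor$, and gives a contradiction.

Choose disjoint small open intervals in $(-R,R)$ around the points of
$A_s\cap(-R,R)$, and a compact set $K\subset(-R,R)$ at positive distance
from them. We integrate (\ref{point}) over $K$ and use Fatou's lemma.
For given $\varepsilon>0$, small $\delta$ and large $n$, this yields at
least $(\nu_s(K)-\varepsilon)n$ real zeros of $f_n^{(l)}$ within
distance $\delta$ of $K$.

The interval around $x\in A_s$ contains at least $(\mu(\{x\})-o(1))n$
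zeros of $f_n$, because $N(f)<\infty$. By Rolle's theorem and Lemma
\ref{atoms}, it contains at least $(\nu_s(\{x\})-\delta-o(1))n$ zeros of
$f_n^{(l)}$. Since $\nu_s(K)$ can be made arbitrarily close to
$\nu_s((-R,R)\setminus A_s)$, Lemma \ref{real} follows.\hfill$\Box$

\section{Proof of Lemma \ref{escape}}\label{escpf}

We shall show that on very large circles the bound of Lemma \ref{budan}
is $o(n)$ on average. The sign changes are controlled by

\begin{lem}\label{sign}
Let $g_n$ be real entire functions and $m_n\to\infty$. Suppose that
$m_n^{-1}\log|g_n|\to u$ in $\Lloc(\C)$, where $q$ and $u$ have the form
in $(\ref{q})$ and $(\ref{u})$, and that $N(g_n)=o(m_n)$. Then the
indicator functions of the sets $\{x\in\R:g_n'(x)/g_n(x)<0\}$ converge
weak-$*$ in $L^\infty(\R)$ to $|\Arg q(x+i0)|/\pi$.
\end{lem}

\pf Take $R$ such that the Riesz measure of $u$ does not charge
$\partial D(R)$. In $D(R)$ write $g_n'/(m_ng_n)=G_n+X_n+Y_n$, where
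$G_n$ and $X_n$ are the sums of $1/(m_n(z-a))$ over the real and the
non-real zeros $a\in D(R)$ respectively. Then $G_n\to G$ in $H$, the
real holomorphic functions $Y_n$ tend to $Y$ locally uniformly in
$D(R)$, and $q=G+Y$. On $\R$ the function $X_n$ is the Hilbert transform
of a sum of Poisson kernels with $L^1$-norm $o(1)$. So $X_n\to0$ in
measure, by Kolmogorov's weak type inequality.

Let $c\neq0$ be real. Since $\Im G_n\leq0$ in $H$, the function
$|\Arg(G_n+c)|/\pi$ is the Poisson integral of the indicator of
$\{G_n+c<0\}$. Hence these indicators converge weak-$*$ to
$|\Arg(G(x+i0)+c)|/\pi$. Let $\xi$ be a weak-$*$ limit point of the
indicators in the lemma. On any compact interval where $c_1<Y<c_2$, with
$c_1c_2\neq0$, we obtain
$$|\Arg(G(x+i0)+c_2)|\leq\pi\xi(x)\leq|\Arg(G(x+i0)+c_1)|$$
almost everywhere. We use all rational intervals and constants. As
$q(x+i0)$ is finite and non-zero almost everywhere, it follows that
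$\pi\xi=|\Arg q|$ on $(-R,R)$.\epf

Suppose that Lemma \ref{escape} is false. Then along a subsequence there
are $k\in[t_1n,t_2n]$ and $s_n$, with $s_n/r_n\to\infty$, such that
$f^{(k)}$ has more than $\varepsilon n$ non-real zeros outside
$D(2s_n)$. We apply Lemma \ref{limit} to $s_n$, and in the rest of this
section $q$ and $u$ denote the resulting limits. Note that $n=o(m_n)$.

Fix $z\in H$ and put $z_n=s_nz$. Since $k/L(z_n)=o(s_n)$, we have
$$\frac1k\log\frac{f(z_n+k\zeta/L(z_n))}{f(z_n)}\to\zeta$$
locally uniformly for $\zeta\in\C$. We apply Cauchy's formula on
$|\zeta|=1$, and (\ref{saddle}) at the critical point $\zeta=1$ of
$\zeta-\log\zeta$. With Stirling's formula this gives
$|f^{(k)}(z_n)|=e^{o(n)}|f(z_n)L(z_n)^k|$. Here $L$ may be replaced by
$h'/h$. By Lemma \ref{fact}, it follows that
\begin{equation}\label{farlim}
\frac1n\log\left|\frac{f^{(k)}}{f\cdot(h'/h)^k}(s_nz)\right|\to0
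\quad\mbox{in }\Lloc(\C).
\end{equation}

Let $\langle\,\cdot\,\rangle$ denote the average over $r=s_n\tau$, where
$\tau$ has a fixed smooth probability density with compact support in
$(1,2)$. Testing the Laplacian of (\ref{farlim}) against a smooth radial
function gives
$$\langle Z(f^{(k)},D(r))-Z(f,D(r))\rangle=
k\,\langle Z(h',D(r))-Z(h,D(r))\rangle+o(n).$$
Let $S$ be the indicator function of $\{x\in\R:h'(x)/h(x)<0\}$. For
large $|x|$ we have $\arg\psi_0(x)=\pi(1-S(x))$ in (\ref{lo}), except at
zeros and poles. So for almost all large $r$, the argument principle
gives
$$Z(h',D(r))-Z(h,D(r))=2p+S(r)-S(-r).$$

Now take any $j=j_n<k$. By Lemma \ref{fact} and since $n=o(m_n)$,
suitable positive multiples of $f^{(j)}(s_nz)$ satisfy the hypotheses of
Lemma \ref{sign}. So do multiples of $h(s_nz)$, with the same $u$. The
sequence $j_n$ is arbitrary, so the convergence in that lemma is uniform
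in $j$. Summing over $j<k$ we find
$$\langle S_k(\pm r)\rangle=k\,\langle S(\pm r)\rangle+o(n).$$
By the last three formulas, the average of the bound in Lemma
\ref{budan} is $o(n)$. This contradiction proves Lemma \ref{escape}.
\hfill$\Box$

\section{Proofs of Theorem \ref{reg} and Corollary \ref{large}}
\label{last}

\noindent{\em Proof of Theorem \ref{reg}.}
Let $q$ be any limit in (\ref{q}). By regularity, $q(i\lambda)/q(i)$ is
a continuous multiplicative function of $\lambda>0$, hence equal to
$\lambda^\beta$. Since $\arg\psi$ is bounded, $\beta$ is real, and
$\beta\geq2p-1$ by (\ref{car}). As $|L(ir)|$ is regularly varying,
$|L(ir)|=r^{\beta+o(1)}$. Lemma \ref{limit} and (\ref{hart}) give
$\log M(r,f)\leq\log|f(ir)|+O(r|L(ir)|)$. Together with (\ref{logder})
this shows that $\beta=\rho-1$.

Define $\theta_0$ by
$\rho(\arg w-\theta_0)=(2p+1)\arg w+\arg\psi(w)-\pi$. Up to an additive
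constant, which we drop,
$$u(re^{i\theta})=\frac{r^\rho}{\rho}\cos\rho(\theta-\theta_0),\qquad
0\leq\theta\leq\pi.$$
Put $\theta_j=\theta_0+2\pi j/\rho$. The inequality
$0\leq\arg\psi\leq\pi$, used at $\theta=0$ and $\theta=\pi$, says that
$$0\leq\theta_0\leq\pi/\rho,\qquad0\leq\pi-\theta_p\leq\pi/\rho.$$
By homogeneity, $v_t(t^{1/\rho}z)-tv_1(z)$ is constant in $z$, so
$\kappa(t)=t\kappa(1)$. In view of Theorem \ref{main}(b), it remains to
prove

\begin{lem}
The restriction of $\nu_1$ to $H$ is carried by the $p$ segments
$$\arg z=\theta_j+\pi/\rho,\qquad0<|z|\leq\rho(\rho-1)^{1/\rho-1},\qquad
j=0,\ldots,p-1,$$
and each of them has mass $1-1/\rho$.
\end{lem}

\pf The sectors $|\arg z-\theta_j|\leq\pi/\rho$, $0\leq j\leq p$, cover
$H$. Let $z\in H\setminus\Gamma_1$ with
$\theta_j<\arg z<\theta_j+\pi/\rho$. For $0\leq\theta\leq\pi$ define
$$\varphi(re^{\pm i\theta})=r\exp\bigl(i\max\{\theta_j,\,
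\min\{\theta,\,2\theta_j+2\pi/\rho-\theta\}\}\bigr).$$
This continuous map fixes $z$, does not decrease $u$, and does not
increase the distance to $z$. So for $\lambda=v_1(z)$, the set
$\varphi(E_\lambda)$ is an unbounded connected subset of
$\{\Phi\geq\lambda\}$ containing $z$. It must meet the cycle of Lemma
\ref{pass}, and it can do so only at $w_0$. Hence
$\theta_j\leq\arg w_0\leq\theta_j+\pi/\rho$. Equality is impossible,
since $F_1$ maps each of the two rays into the line containing it. The
case $\theta_j-\pi/\rho<\arg z<\theta_j$ is symmetric.

After a rotation, and possibly a reflection, we therefore have
$$v_1(z)=\Re(w^\rho)/\rho-\log|w-z|,\qquad z=w-w^{1-\rho},$$
with $\arg z$ and $\arg w$ in $(0,\pi/\rho)$. In terms of
$W=w^\rho\in H$,
$$\rho\log z=\rho\log(W-1)-(\rho-1)\log W.$$
The right side has derivative $(W+\rho-1)/(W(W-1))$. It is the
Schwarz--Christoffel map of $H$ onto the strip $0<\Im\zeta<\rho\pi$,
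slit along $\Im\zeta=\pi$ to the right of the image of $W=1-\rho$. So
$W$ is a single-valued holomorphic function of $z$, and $v_1$ is given
by the same formula in all the half-sectors. A conjugate function of
$v_1$ is
$$\tilde v=\frac{\Im W}{\rho}+\left(1-\frac1\rho\right)\arg W.$$
By symmetry, the mass of a segment of a boundary ray lying in $H$ is
$1/\pi$ times the absolute change of $\tilde v$ along it.

On the ray $\arg z=0$ we have $W>1$, and there is no mass. On the ray
$\arg z=\pi/\rho$, as $|z|$ grows from $0$ to
$\rho(\rho-1)^{1/\rho-1}$, the point $W$ moves in $H$ from $1$ to
$1-\rho$, and $\tilde v$ changes by $\pi(1-1/\rho)$. After that $W$ is
negative and $\tilde v$ is constant. This proves the lemma and Theorem
\ref{reg}.\epf

\noindent{\em Proof of Corollary \ref{large}.}
Let $p\to\infty$ through a sequence, and for each $p$ let
$q=-z^{2p}\psi$ be a limit (\ref{q}) for some $f\in U_{2p}^*$. The
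functions $(v_1-u)/2p$ are subharmonic in $H$. We show that they are
locally bounded above and tend to $\log^+|z|$ for $|z|\neq1$. Their
Riesz measures then converge vaguely in $H$ to a measure of mass $1/2$.
So $\liminf\kappa(1)/p\geq2$, and the corollary follows from Theorem
\ref{main}(b).

On compact subsets of $H$ we have $\log|q|=2p\log|z|+O(1)$ and
$q'/q=O(p)$. Let $B$ be the disc with centre $z$ and radius
$1/(p(1+|q(z)|))$. Then $u\leq u(z)+O(1)$ in $B$. Hence, with
$M=\max_{\partial B}\Phi$,
$$v_1(z)\leq M\leq u(z)+2p\log^+|z|+O(\log p),$$
locally uniformly in $z$.

For $|z|\neq1$ and large $p$ we next find a point $w\notin B$ with
$\Phi(w)>M+1$. If $|z|>1$, take $w=z+p^2/q(z)$, for which
$u(w)-u(z)\sim p^2$. If $|z|<1$, take $w\in D(3)$ with $u(w)>u(z)+p$.
Such a point exists, since otherwise Harnack's inequality in
$D(3)\cap H$ would give $q(2i)=O(p)$.

Let $\gamma$ be a Jordan curve surrounding $z$ on which
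$\Phi<v_1(z)+1$. By the maximum principle, applied inside $\gamma$ and
outside $B$, it does not surround $w$. By Koebe's theorem, the conformal
radius at $z$ of the interior of $\gamma$ is thus at most $4|w-z|$.
Comparing $\Phi-v_1(z)-1$ with the Green function of this domain, we
obtain
$$v_1(z)-u(z)\geq-\log(4|w-z|)-1\geq2p\log^+|z|-O(\log p),$$
as required.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BE} W. Bergweiler and A. Eremenko, Proof of a conjecture of
P\'olya on the zeros of successive derivatives of real entire functions,
Acta Math. 197 (2006), 145--166; numbering as in arXiv:math/0510502.
\bibitem{BEL} W. Bergweiler, A. Eremenko and J.K. Langley, Real entire
functions of infinite order and a conjecture of Wiman, Geom. Funct.
Anal. 13 (2003), 975--991; preprint version arXiv:math/0207229.
\bibitem{dB} N.G. de Bruijn, Asymptotic methods in analysis,
North-Holland, Amsterdam, 1958.
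\bibitem{CCS} T. Craven, G. Csordas and W. Smith, The zeros of
derivatives of entire functions and the P\'olya--Wiman conjecture, Ann.
of Math. 125 (1987), 405--431.
\bibitem{EH} S. Edwards and S. Hellerstein, Non-real zeros of
derivatives of real entire functions and the P\'olya--Wiman conjectures,
Complex Variables 47 (2002), 25--57.
\bibitem{HS} C. H\"agg and B. Shapiro, Zero asymptotics for successive
derivatives of hyperexponential functions with finite essential
singularities, arXiv:2604.09333.
\bibitem{HHJK} B.C. Hall, C.-W. Ho, J. Jalowy and Z. Kabluchko, Roots of
polynomials under repeated differentiation and repeated applications of
fractional differential operators, arXiv:2312.14883.
\bibitem{HW} S. Hellerstein and J. Williamson, Derivatives of entire
functions and a question of P\'olya, Trans. Amer. Math. Soc. 227 (1977),
227--249.
\bibitem{Ho} L. H\"ormander, The analysis of linear partial differential
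operators I, Springer, Berlin, 1983.
\bibitem{Ja} J. Jalowy, Heat flow and repeated differentiation of
polynomials with i.i.d. roots, arXiv:2609.24867.
\bibitem{KK} H. Ki and Y.-O. Kim, On the number of nonreal zeros of real
entire functions and the Fourier--P\'olya conjecture, Duke Math. J. 104
(2000), 45--73.
\bibitem{La} J.K. Langley, Non-real zeros of higher derivatives of real
entire functions of infinite order, J. Anal. Math. 97 (2005), 357--396.
\bibitem{Le} B.Ya. Levin, Distribution of zeros of entire functions,
Amer. Math. Soc., Providence, 1980.
\bibitem{LO} B.Ya. Levin and I.V. Ostrovskii, The dependence of the
growth of an entire function on the distribution of the zeros of its
derivatives, Sibirsk. Mat. Zh. 1 (1960), 427--455.
\bibitem{Mc} R.M. McLeod, On the zeros of the derivatives of some entire
functions, Trans. Amer. Math. Soc. 91 (1959), 354--367.
\bibitem{OR} S. O'Rourke, Repeated differentiation of random polynomials
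with i.i.d. rotationally invariant roots, arXiv:2609.23909.
\bibitem{P1} G. P\'olya, \"Uber die Nullstellen sukzessiver Derivierten,
Math. Z. 12 (1922), 36--60.
\bibitem{P2} G. P\'olya, On the zeros of the derivatives of a function
and its analytic character, Bull. Amer. Math. Soc. 49 (1943), 178--191.
\bibitem{SS} T. Sheil-Small, On the zeros of the derivatives of real
entire functions and Wiman's conjecture, Ann. of Math. 129 (1989),
179--193.
\bibitem{Ti} E.C. Titchmarsh, The theory of the Riemann zeta-function,
2nd ed., Oxford Univ. Press, 1986.
\bibitem{Wh} G.T. Whyburn, Analytic topology, Amer. Math. Soc., New
York, 1942.
\end{thebibliography}
\end{document}
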